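# On the Base Loci and Level Sets of the Chop Integrals in the Full Kostant-Toda Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** Shipman described the base locus of the 1-chop integrals of the full Kostant-Toda lattice of $sl(n,\mathbb C)$ when the eigenvalues are distinct and when they all vanish. We determine the base locus of the $k$-chop integrals, with its components and multiplicities, for every $k$ and every spectrum. It is always a complete intersection. For $k=1$ it is the inverse image of an explicit union of facets of the momentum polytope. For $k\ge2$ it is reduced and has exactly $n-2k+1$ components, and every level variety is irreducible and normal. We also give a momentum criterion for base loci in any simple Lie algebra, and deduce that the 1-chop base locus lies over the boundary of the momentum polytope exactly in types $A$ and $C$.

## 1. Introduction

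Let $\epsilon+\mathfrak b_-$ be the set of traceless complex $n\times n$ matrices with 1's on the superdiagonal and 0's above it. The full Kostant-Toda lattice is the flow
$$\dot X=[X,\Pi_{\mathfrak n_-}X]$$
on this set, where $\Pi_{\mathfrak n_-}$ takes the strictly lower triangular part. Its integrability on generic symplectic leaves rests on the $k$-chop integrals of Deift, Li, Nanda and Tomei [DLNT]. Ercolani, Flaschka and Singer [EFS] studied their generic level sets by embedding an isospectral set in the flag manifold.

The chop integrals are rational functions, so their compactified level sets have a common intersection, the base locus. Shipman [S1] determined it for $k=1$ in two cases. For distinct eigenvalues it is the inverse image, under the momentum mapping, of the boundary of the momentum polytope. For the zero spectrum it is the inverse image of $n-1$ facets through the highest root.

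Later work supplied an embedding for arbitrary spectrum [S3], described the splitting of special level sets [S2], and extended the 1-chop to all simple Lie algebras [GSh]; see the survey [KS]. To our knowledge, the base locus has not been determined for the intermediate spectra, for $k\ge2$, or outside type $A$. We treat these three problems.

In Section 3 we take any simple Lie algebra, any spectrum and any dominant weight. A point lies in the associated base locus exactly when its momentum polytope misses a cone of negative roots that records the coincidences among the eigenvalues (Proposition 3.1). In Shipman's two cases this cone is the origin and the whole negative root cone. The criterion gives the components of the 1-chop base locus in all types (Proposition 3.2).

Section 4 contains the main results for $sl(n,\mathbb C)$. Suppose the eigenvalues have multiplicities $n_1,\dots,n_s$. Then the 1-chop base locus has $\prod(n_i+1)-2$ components, whose multiplicities are products of binomial coefficients (Proposition 4.3). The higher chops behave differently. For $k\ge2$ the base locus is reduced with $n-2k+1$ components, whatever the spectrum (Proposition 4.4), and no level variety splits (Proposition 4.5). Throughout, we consider one value of $k$ at a time. The last two sections illustrate the cases $n=4$ and $n=5$.

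Several ingredients come from elsewhere. The description of unstable loci in flag manifolds by the Hilbert–Mumford criterion is standard; see [ST]. Our description of singular pencils by subspaces is akin to the controllability subspaces of control theory [Wo]. The components of the variety of *all* singular pencils were found by Waterhouse [Wa]; see also [DDL]. Our pencils come from one fixed matrix, and the case $k=1$ shows that this can change the answer. Results parallel to those for $k=1$ hold for the Gelfand–Zeitlin system [CE].

## 2. Background

Let $G$ be a simply connected complex simple group of rank at least two, with Lie algebra $\mathfrak g$. Fix a maximal torus and a Borel subgroup $H\subset B$, with simple roots $\Pi$, root vectors $e_\alpha$ and opposite unipotent subgroup $N_-$. Put $\epsilon=\sum_{\alpha\in\Pi}e_\alpha$. An *isospectral set* is a level set of the invariant polynomials in $\epsilon+\mathfrak b_-$.

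**Proposition 2.1** ([Ko]). *Every element of $\epsilon+\mathfrak b_-$ is regular, and $N_-$ acts simply transitively on each isospectral set.*

Fix an isospectral set $\mathcal M_\Lambda$. Its elements are conjugate to
$$J=J_s+\sum_{\alpha\in\Pi_\Lambda}e_\alpha ,$$
where $J_s\in\mathfrak h$ and the centralizer $\mathfrak l$ of $J_s$ is the Levi subalgebra with simple roots $\Pi_\Lambda\subset\Pi$. For $sl(n,\mathbb C)$, $J$ is the Jordan matrix with one block of size $n_i$ for the $i$th eigenvalue. It has finitely many invariant subspaces.

Choose $g_0$ with $\mathrm{Ad}(g_0^{-1})J\in\mathcal M_\Lambda$. By Proposition 2.1, the map
$$\mathrm{Ad}(g^{-1})J\mapsto gB,\qquad g\in g_0N_-,$$
is an open embedding of $\mathcal M_\Lambda$ in $G/B$ (compare [S3]). It includes as extreme cases the torus embedding and the nilpotent companion embedding used in [S1].

Now let $G=Sl(n,\mathbb C)$, $1\le k<n/2$ and $m=n-2k$. Delete the first $k$ rows and the last $k$ columns of $X-\lambda$. The determinant of the result is
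$$q(\lambda)=E_{0k}\lambda^m+E_{1k}\lambda^{m-1}+\dots+E_{mk},$$
and the *$k$-chop integrals* are $I_{jk}=E_{jk}/E_{0k}$.

Write $X=g^{-1}Jg$, and let $V\subset W$ be the spans of the first $k$ and the first $n-k$ columns of $g$. The chopped matrix represents the pencil
$$M(\lambda)=J-\lambda:\ W\longrightarrow\mathbb C^n/V .$$
Let $G/P_k$ be the manifold of pairs $V^k\subset W^{n-k}$; its dimension is $k(n-k)+km$. The $E_{jk}$ are sections of the very ample line bundle $\mathcal L=\det W^*\otimes\det(\mathbb C^n/V)$ on it.

We will use Kronecker's theorem [Ga, Ch. XII]. After constant changes of bases, every pencil is a direct sum of blocks of three kinds:

- square Jordan blocks with a finite or infinite eigenvalue;
- $a\times(a+1)$ blocks, $a\ge0$, with kernel spanned by $(1,\lambda,\dots,\lambda^a)$;
- transposes of blocks of the second kind.

Put $K_l(u)=\langle u,Ju,\dots,J^{l-1}u\rangle$. The next fact will show that compactifying creates no new components.

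**Proposition 2.2.** *(a) For $1\le l\le n$, the vectors $u\wedge Ju\wedge\dots\wedge J^{l-1}u$, $u\in\mathbb C^n$, span $\wedge^l\mathbb C^n$.*

*(b) Every orbit on $Sl(n,\mathbb C)/B$ of the connected group $\mathbb C[J]^\times$ meets $\mathcal M_\Lambda$.*

**Proof.** Identify $\mathbb C^n$ with a quotient of $\mathbb C[z]$ on which $J$ acts as $z$. Identify $\wedge^l\mathbb C[z]$ with the alternating polynomials in $z_1,\dots,z_l$. The vector in (a) is the image of the Vandermonde determinant times $u(z_1)\cdots u(z_l)$. By polarization these last products span the symmetric polynomials, which proves (a).

For $X\in\epsilon+\mathfrak b_-$ we have $\langle e_n,Xe_n,\dots,X^{l-1}e_n\rangle=\langle e_n,\dots,e_{n-l+1}\rangle$. So $\mathcal M_\Lambda$ consists of the flags transverse to $K_\bullet(u_0)$, where $u_0=g_0e_n$. By (a), any given flag is transverse to $K_\bullet(u)$ for generic $u$. A generic $u$ lies in $\mathbb C[J]^\times u_0$, and (b) follows. ∎

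## 3. The Momentum Mapping on $G/P$

In this section $G$ is arbitrary. Let $\omega\ne0$ be a dominant weight, $V_\omega$ the irreducible representation with highest weight vector $v$, and $G/P=G\cdot[v]\subset\mathbb P(V_\omega)$. Write $y=\sum y_\nu$ as a sum of weight vectors. With a norm invariant under the compact form of $G$, the momentum mapping is
$$\mu([y])=\frac{\sum|y_\nu|^2\,\nu}{\sum|y_\nu|^2}.$$
By [At, GSe], the polytope $Q(y)=\mu(\overline{H\cdot[y]})$ is the convex hull of the weights $\nu$ with $y_\nu\neq0$. Its vertices are images of fixed points in $\overline{H\cdot[y]}$. The momentum polytope of $G/P$ is $\triangle=\mu(G/P)$.

Let $\mathcal R_d$ be the space of polynomials $f$ on $\mathfrak g$ with
$$f(\mathrm{Ad}(b^{-1})X)=\omega(b)^df(X),\qquad b\in B.$$
The Toda flow has the form $X(t)=\mathrm{Ad}(b(t))X(0)$ with $b(t)\in B$. Hence a quotient of two elements of $\mathcal R_d$ is a constant of motion [GSh, §2.3].

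A nonzero $f\in\mathcal R_d$ is a highest weight vector of weight $d\omega$. So there is a $G$-map $\psi:S^dV_\omega\to\mathbb C[\mathfrak g]$ with $\psi(v^d)=f$. The polynomial $\tilde f(X,y)=\psi(y^d)(X)$ on $\mathfrak g\oplus V_\omega$ is invariant and of degree $d$ in $y$, and
$$\tilde f(X,gv)=f(\mathrm{Ad}(g^{-1})X).$$
Conversely, setting $y=v$ in an invariant that is homogeneous of degree $d$ in $y$ gives an element of $\mathcal R_d$.

**Definition 3.1.** The *base locus of weight $\omega$* is
$$\mathcal U_\Lambda(\omega)=\{gP:\ f(\mathrm{Ad}(g^{-1})J)=0\text{ for all }f\in\mathcal R_d,\ d\ge1\}.$$
Let $C_\Lambda=-\sum_{\alpha\in\Pi_\Lambda}\mathbb R_{\ge0}\,\alpha$, which is $\{0\}$ if $\Pi_\Lambda$ is empty. A rational coweight $\gamma$ is *admissible* if $\alpha(\gamma)\ge0$ for all $\alpha\in\Pi_\Lambda$. For any $\gamma$, put
$$S_\gamma=\{[y]\in G/P:\ y_\nu=0\text{ whenever }\nu(\gamma)\le0\}.$$

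**Proposition 3.1.** *For every $G$, $\omega$ and $\Lambda$,*
$$\mathcal U_\Lambda(\omega)=\bigcup_{\gamma\ \mathrm{admissible}}S_\gamma=\{[y]\in G/P:\ Q(y)\cap C_\Lambda=\emptyset\}.$$

**Proof.** The second equality is the separation theorem for a rational polytope and a rational polyhedral cone. We prove the first.

Let $[y]\in S_\gamma$ with $\gamma$ admissible, and scale $\gamma$ to be a one-parameter subgroup of $H$. As $t\to0$, the point $\gamma(t)\cdot(J,y)$ tends to a point $(J',0)$. So $\tilde f(J,y)=\tilde f(J',0)=0$ for every $f\in\mathcal R_d$ with $d\ge1$.

Conversely, let $[y]\in\mathcal U_\Lambda(\omega)$. Every invariant takes the same value at $(J,y)$ and $(J,0)$, so the closures of their orbits meet. Thus the orbit closure of $(J,y)$ meets $\mathfrak g\oplus0$.

The Hilbert–Mumford theorem [Ke, Theorem 1.4] says that if an orbit closure meets a closed invariant set, then some one-parameter subgroup carries the given point to a limit in that set. Let $\gamma$ be such a subgroup, and let $P(\gamma)$ be its parabolic subgroup. Then $J$ lies in the Lie algebra of $P(\gamma)$, and $y$ lies in the sum of the positive weight spaces of $\gamma$.

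We claim that $H\subset P(\gamma)$. Choose a Borel subalgebra $\mathfrak b'$ of $\mathrm{Lie}\,P(\gamma)$ containing $J$. It contains the semisimple and nilpotent parts of $J$. So $\mathfrak b'\cap\mathfrak l$ is a Borel subalgebra of $\mathfrak l$ containing the regular nilpotent element $J-J_s$. The only such subalgebra is $\mathfrak b\cap\mathfrak l$, and it contains $\mathfrak h$. This proves the claim.

We may therefore conjugate $\gamma$ into $H$ by an element of $P(\gamma)$. This changes neither $P(\gamma)$ nor the sum of the positive weight spaces. Now $\gamma$ is admissible and $[y]\in S_\gamma$. ∎

Take $\omega$ to be the highest root $\theta$, so that $V_\omega=\mathfrak g$. The function $f_0(X)=\langle X,e_\theta\rangle$ lies in $\mathcal R_1$, and $\{f_0\ne0\}$ is the domain of the 1-chop of [GSh]. The quotients $f/f_0^d$ with $f\in\mathcal R_d$ are all the $P$-invariant regular functions on this domain. We call $\mathcal U_\Lambda(\theta)$ the *1-chop base locus* of $\mathfrak g$. Proposition 4.3 will show that for $sl(n,\mathbb C)$ it is the base locus of the $I_{j1}$.

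Let $\gamma_\alpha$, $\alpha\in\Pi$, be the fundamental coweights. In simply laced types all roots count as long.

**Proposition 3.2.** *Let $\omega=\theta$.*

*(a) The irreducible components of $\mathcal U_\Lambda(\theta)$ are the $S_\gamma$, where $\gamma$ is admissible and Weyl conjugate to $\gamma_\alpha$ for a long simple root $\alpha$. They are distinct translates of Schubert varieties, all of dimension $\frac12(\dim G/P-1)$.*

*(b) The image $\mu(S_\gamma)$ of such a component is the convex hull of the long roots positive on $\gamma$. If $\theta(\gamma_\alpha)=1$, it is a face of $\triangle$ and $S_\gamma$ is its full inverse image. Otherwise it meets the interior of $\triangle$.*

*(c) For any spectrum, $\mu(\mathcal U_\Lambda(\theta))\subset\partial\triangle$ if and only if $\mathfrak g$ is of type $A$ or $C$ (including $B_2=C_2$).*

**Proof.** (a) The Bruhat cells of $G/P$ are the sets $B[e_\beta]$ with $\beta$ long. For dominant $\gamma$ the set $S_\gamma$ is closed and $B$-stable, so it is the union of the cells with $\beta(\gamma)>0$. If $\alpha'$ is simple and $(\beta,\alpha')>0$, then
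$$[e_\beta]=\lim_{t\to\infty}\exp(te_{\alpha'})\cdot[e_{s_{\alpha'}\beta}]\ \in\ \overline{B[e_{s_{\alpha'}\beta}]}.\tag{1}$$

Let $\alpha$ be long and simple, and let $\beta\ne\alpha$ be a long root with $c=\beta(\gamma_\alpha)>0$. Some simple reflection lowers the height of $\beta$ and keeps the coefficient of $\alpha$ positive. Indeed, if $(\beta,\alpha')>0$ for a simple root $\alpha'\neq\alpha$, take $s_{\alpha'}$. Otherwise $(\beta,\beta)\le c(\beta,\alpha)$. This forces $(\beta,\alpha)=\frac12(\beta,\beta)$ and $c\ge2$, so $s_\alpha\beta=\beta-\alpha$ will do. Induction on the height, using (1), gives
$$S_{\gamma_\alpha}=\overline{B[e_\alpha]}.$$

The dimension of this cell is the number of positive roots $\beta$ with $(\beta,\alpha)<0$. The number of all roots with $(\beta,\alpha)<0$ is $\dim G/P$. One of them is $-\alpha$, and $-s_\alpha$ exchanges the positive and the negative ones among the rest. This gives the stated dimension.

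Every long positive root can be lowered by simple reflections to a long simple root, and so involves one. Hence for dominant $\gamma$ the set $S_\gamma$ lies in the union of the $S_{\gamma_\alpha}$ with $\alpha$ long.

The admissible coweights fill a union of closed Weyl chambers. Applying the last statement in each of these chambers, and using Proposition 3.1, we see that the listed varieties cover $\mathcal U_\Lambda(\theta)$. The stabilizer of such an $S_\gamma$ contains the maximal parabolic subgroup $P(\gamma)$ and is not $G$, so it equals $P(\gamma)$. The listed varieties are therefore distinct. Since they have equal dimensions, they are the components.

(b) Since $S_\gamma$ is irreducible and $H$-stable, its image is the polytope of a generic point, which is the convex hull of the images of its fixed points. If $\theta(\gamma_\alpha)=1$, then $\gamma$ takes only the values $0,\pm1$ on the weights of $\mathfrak g$. So $\mu([y])(\gamma)$ attains its maximum $1$ exactly on $S_\gamma$.

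Suppose $\theta(\gamma_\alpha)\ge2$. We may take $\gamma=\gamma_\alpha$. Let $\bar\alpha,\bar\theta\in\mu(S_\gamma)$ be the averages of $\alpha,\theta$ over the stabilizer of $\gamma_\alpha$ in the Weyl group. This stabilizer fixes only a line, so $\bar\theta=\theta(\gamma_\alpha)\bar\alpha$. Thus $\bar\alpha$ lies strictly between the interior point $0$ and the point $\bar\theta$ of $\triangle$, and is itself interior.

(c) In types $A$ and $C$ every long simple root has coefficient 1 in $\theta$. In types $B_l$ ($l\ge3$), $D_l$ ($l\ge4$), $E$, $F$ and $G$, the simple root not orthogonal to $\theta$ is long and has coefficient 2. Since each $\gamma_\alpha$ is admissible for every spectrum, (c) follows from (b). ∎

## 4. Results for General $Sl(n,\mathbb C)$

Fix any spectrum and any $k$ with $m=n-2k\ge1$. In this section "codimension at least $c$" includes the empty set.

**Definition 4.1.** The *$k$-chop base locus* $\mathcal Z_k$ is the subscheme $E_{0k}=\dots=E_{mk}=0$ of $G/P_k$. For $p=\lambda^m+p_1\lambda^{m-1}+\dots+p_m$, the *level variety* $\mathcal F_p$ is the subscheme $E_{jk}=p_jE_{0k}$, $1\le j\le m$.

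As in [S1], $\mathcal Z_k$ is the intersection of all the $\mathcal F_p$.

### 4.1 Subspaces of small defect

**Definition 4.2.** The *defect* of a subspace $F\subset\mathbb C^n$ is $\delta(F)=\dim(F+JF)-\dim F$. Let $D_{r,d}$ be the variety of $r$-dimensional subspaces of defect at most $d$. For $k\le r\le n-k$ put
$$\widetilde{\mathcal Z}^r_k=\{(V,F,W):\ V^k\subset F\subset W^{n-k},\ F\in D_{r,k-1}\},$$
and let $\mathcal Z_k^r$ be its image in $G/P_k$.

The next proposition holds for any matrix $J$ with one Jordan block per eigenvalue. The irreducibility in (b) can also be deduced from Precup's theorem on regular Hessenberg varieties [Pr]; we give a direct argument.

**Proposition 4.1.** *(a) If $0\le d\le n/2$, then $\dim D_{r,d}\le d(n-d)$.*

*(b) If $1\le d\le\min(r,n-r)$, then $D_{r,d}$ is irreducible of dimension $d(n-d)$.*

*(c) Suppose also that $2d\le n-2$. Then the $F\in D_{r,d}$ that contain an eigenvector have codimension at least 1, as do those that lie in an invariant hyperplane. Those with both properties have codimension at least 2.*

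**Proof.** (a) Let $\delta(F)=e\le d$. The space $U=\{x\in F:Jx\in F\}$ has codimension $e$ in $F$, and the pencil $J-\lambda:U\to F$ has injective leading coefficient. Its Kronecker form therefore consists of Jordan blocks with finite eigenvalues and of $e$ blocks of sizes $\kappa_i\times(\kappa_i-1)$. This says that
$$F=F_0\oplus K_{\kappa_1}(x_1)\oplus\dots\oplus K_{\kappa_e}(x_e),\qquad \kappa_1\ge\dots\ge\kappa_e\ge1,$$
with $F_0$ invariant and $\dim K_{\kappa_i}(x_i)=\kappa_i$.

There are finitely many choices of $F_0$ and $\kappa$. For each, the subspaces of this form make up an irreducible family, the image of an open subset of $(\mathbb C^n/F_0)^e$.

The space $F$ does not change if each $x_j$ is replaced by $x_j+\sum_ih_{ij}(J)x_i$, where the $h_{ij}$ are small polynomials of degree at most $\kappa_i-\kappa_j$. So the fibers of the parametrization have dimension at least
$$\sum_{i,j}\max(0,\kappa_i-\kappa_j+1)\ \ge\ e^2,$$
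and this inequality is strict unless $\kappa_1-\kappa_e\le1$. The family thus has dimension at most
$$e(n-\dim F_0)-e^2\le d(n-d).$$

(b) The variety $D_{r,d}$ contains $K_r(u)$ for cyclic $u$, so it is nonempty. It is the locus where the bundle map $J:F\to\mathbb C^n/F$ has rank at most $d$. Each component therefore has dimension at least
$$r(n-r)-(r-d)(n-r-d)=d(n-d).$$
Only one family in (a) can attain this dimension, the one with $e=d$, $F_0=0$ and $\kappa_1-\kappa_d\le1$. Hence $D_{r,d}$ is its closure.

(c) There are finitely many eigenlines $A'$ and invariant hyperplanes $A''$. Apply (a) to the operators induced on $\mathbb C^n/A'$, on $A''$, and on $A''/A'$ when $A'\subset A''$. The resulting bounds are $d(n-1-d)$, $d(n-1-d)$ and $d(n-2-d)$. ∎

**Proposition 4.2.** *The base locus $\mathcal Z_k$ is a complete intersection of codimension $m+1$. As a set, it is $\bigcup_{r=k}^{n-k}\mathcal Z_k^r$.*

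**Proof.** Let $(V,F,W)\in\widetilde{\mathcal Z}_k^r$ and $U=\{x\in F:Jx\in F\}$. Then $M(\lambda)$ maps $U$ into $F/V$, and $\dim U\ge r-k+1>\dim F/V$. So $q\equiv0$.

Conversely, suppose $q\equiv0$. Then $M(\lambda)$ has a polynomial kernel vector $\sum_{i=0}^aw_i\lambda^i$ with $w_i\in W$ and $w_a\ne0$. Comparing coefficients gives
$$w_a\in V,\qquad Jw_i-w_{i-1}\in V\ \ (1\le i\le a),\qquad Jw_0\in V.$$
Let $U_0=\langle w_0,\dots,w_a\rangle$ and $F=V+U_0$. Then $V\subset F\subset W$ and $JU_0\subset F$. Since $U_0\cap V\neq0$, we get $\delta(F)\le\dim F/U_0\le k-1$.

Finally, $\widetilde{\mathcal Z}_k^r$ is a bundle over $D_{r,k-1}$ whose fiber is a product of two Grassmannians, of total dimension $km$. By Proposition 4.1(a),
$$\dim\widetilde{\mathcal Z}_k^r\le(k-1)(n-k+1)+km=\dim G/P_k-(m+1).\tag{2}$$
Since $\mathcal Z_k$ is defined by $m+1$ equations, it is a complete intersection. ∎

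### 4.2 The 1-chop integrals for an arbitrary spectrum

Let $L_i$ be the $i$th diagonal entry, regarded as a weight. For $\mathbf a=(a_1,\dots,a_s)$ with $0\le a_i\le n_i$, let $R(\mathbf a)\subset\{1,\dots,n\}$ consist of the first $a_i$ indices of the $i$th Jordan block, for each $i$. The invariant subspaces of $J$ are the spaces $F_{\mathbf a}=\langle e_j:j\in R(\mathbf a)\rangle$.

**Proposition 4.3.** *The base locus $\mathcal Z_1$ has $\prod_i(n_i+1)-2$ irreducible components, namely*
$$Z_{\mathbf a}=\{(V,W):\ V\subset F_{\mathbf a}\subset W\},\qquad F_{\mathbf a}\ne0,\ \mathbb C^n .$$
*The component $Z_{\mathbf a}$ has multiplicity $\prod_i\binom{n_i}{a_i}$. It is the inverse image under $\mu$ of the facet of $\triangle$ with vertices $L_i-L_j$, where $i\in R(\mathbf a)$ and $j\notin R(\mathbf a)$. As a set, $\mathcal Z_1=\mathcal U_\Lambda(\theta)$.*

**Proof.** The list of components is Proposition 4.2 for $k=1$.

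The Weyl conjugates of the fundamental coweights are the indicator functions, modulo constants, of the proper nonempty subsets of $\{1,\dots,n\}$. Such a coweight $\gamma$ is admissible exactly when the subset is some $R(\mathbf a)$, and then $S_\gamma=Z_{\mathbf a}$. So the last two assertions follow from Proposition 3.2. The face in question is a product of two simplices of total dimension $n-2$, hence a facet.

For the multiplicities, suppose first that $J$ is diagonal with distinct eigenvalues. In the Plücker coordinates $\pi_i$ of $V$ and $\pi_i^*$ of $W$ we have, as in [EFS],
$$q(\lambda)=\pm\sum_i\pi_i\pi_i^*\prod_{j\ne i}(\lambda_j-\lambda).$$
The coefficient of $\lambda^{n-1}$ is the equation of $G/P_1$ in $\mathbb P^{n-1}\times(\mathbb P^{n-1})^*$, and the $n$ products $\prod_{j\ne i}(\lambda_j-\lambda)$ are linearly independent. So $\mathcal Z_1$ is defined in this product by the squarefree monomials $\pi_i\pi_i^*$, and is reduced.

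In general, list the eigenvalues with repetitions as $\lambda_1,\dots,\lambda_n$ and put $\lambda_j(t)=\lambda_j+jt$. (The trace condition plays no role here.) Identify $\mathbb C^n$ with the polynomials of degree less than $n$, and let $J_t$ be multiplication by $z$ modulo $\prod_j(z-\lambda_j(t))$. Its invariant subspaces are
$$F_R(t)=\prod_{j\notin R}(z-\lambda_j(t))\cdot\mathbb C[z]_{<|R|},\qquad R\subset\{1,\dots,n\}.$$

The base loci of the $J_t$ form a subscheme $\mathfrak Z\subset G/P_1\times\mathbb C$ defined by $n-1$ equations. Its components are the $2^n-2$ varieties $\{V\subset F_R(t)\subset W\}$. Each has codimension $n-1$ and is smooth over the $t$-line. Each has multiplicity one, because the fibers of $\mathfrak Z$ are reduced for generic $t$.

Being a complete intersection, $\mathfrak Z$ has no embedded components, so $t=0$ is a Cartier divisor on it. The cycle of such a divisor is the sum of its intersections with the components, weighted by their multiplicities [Fu, Lemma 1.7.2]. The multiplicity of $Z_{\mathbf a}$ is therefore the number of sets $R$ with $F_R(0)=F_{\mathbf a}$, which is $\prod\binom{n_i}{a_i}$. ∎

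**Remark:** The cases $s=n$ and $s=1$ give the two descriptions in [S1]. For the zero spectrum, the $n-1$ components found there have multiplicities $\binom n1,\dots,\binom n{n-1}$. These add up to $2^n-2$, the number of components for distinct eigenvalues.

### 4.3 The higher chop integrals

Let $k\ge2$. By Proposition 4.1(b), $\widetilde{\mathcal Z}_k^r$ is irreducible and equality holds in (2). By Proposition 4.1(a), the triples with $\delta(F)<k-1$ have codimension at least $n-2k+3\ge4$. We need two computations.

*The block form of the pencil.* Take a triple with $\delta(F)=k-1$. Put $U=\{x\in F:Jx\in F\}$, $U'=F+JF$, $a=r-k$ and $b=n-k-r$, so that $a+b=m$. The pencil $M$ is block triangular, with diagonal blocks
$$M_1:U\to F/V,\qquad M_2:F/U\to U'/F,\qquad M_3:W/F\to\mathbb C^n/U'.$$
Here $M_2$ is a constant isomorphism, $M_1$ has size $a\times(a+1)$, and $M_3$ has size $(b+1)\times b$. If $M_1(\zeta)$ is onto and $M_3(\zeta)$ is injective, then $\ker M(\zeta)=\ker M_1(\zeta)$ is a line. At $\zeta=\infty$ we interpret each pencil as its leading coefficient.

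The map $M_1(\zeta)$ is onto exactly when $V$ maps onto $F/(J-\zeta)U$. This quotient has dimension $k-1$ if $F$ contains no eigenvector. It always has dimension at most $k$, since the eigenspaces of $J$ are lines. The $c\times k$ matrices of rank less than $c$ have codimension $k-c+1$. We conclude:

> $(*)$ For fixed $F$ and $\zeta\in\mathbb P^1$, the $V\subset F$ for which $M_1(\zeta)$ is not onto have codimension at least 1. If $F$ contains no eigenvector, they have codimension at least 2.

Passing to $J^t$ and $(W^\perp,F^\perp,V^\perp)$ preserves the defect and exchanges $M_1$ with $M_3^t$. So $(*)$ has a dual for $W$ and the injectivity of $M_3(\zeta)$, with "lies in no invariant hyperplane" in place of "contains no eigenvector."

*The differential of $q$.* At any point $(V,W)$ choose bases, and let $\Gamma(\lambda)$ be the composite
$$\mathbb C^n\to\mathbb C^n/V\xrightarrow{\ \mathrm{adj}\,M(\lambda)\ }W\subset\mathbb C^n .$$
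It has degree at most $m$ in $\lambda$, since the leading coefficient of $M$ has rank $m$.

The value of $q$ at $(gV,gW)$ is represented by $\det(g^{-1}Jg-\lambda:W\to\mathbb C^n/V)$. The derivative of this function at $g=1$, in the direction $A$, is $dq(A)=\mathrm{tr}(\Gamma(\lambda)[J,A])$. So for a linear functional $\ell$ on $\mathbb C[\lambda]_{\le m}$, applied to $\Gamma$ entrywise,
$$\ell\circ dq=0\iff\ell(\Gamma)\text{ commutes with }J.\tag{3}$$
Since $G\to G/P_k$ is a submersion, we may use $dq$ in the Jacobian criterion.

**Proposition 4.4.** *Let $k\ge2$. For every spectrum, $\mathcal Z_k$ is reduced and has exactly $n-2k+1$ irreducible components, namely $\mathcal Z_k^k,\dots,\mathcal Z_k^{n-k}$. Each of them contains a point $[y]$ for which $Q(y)$ is the whole momentum polytope of $G/P_k$.*

**Proof.** Call a triple in $\widetilde{\mathcal Z}_k^r$ *good* if

- $\delta(F)=k-1$;
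- $F$ contains no eigenvector and lies in no invariant hyperplane;
- $M_1(\zeta)$ is onto and $M_3(\zeta)$ is injective for all $\zeta\in\mathbb P^1$.

By Proposition 4.1 a generic $F$ satisfies the first two conditions. For such an $F$, the third fails in codimension at least 2 for each $\zeta$, by $(*)$ and its dual. It therefore fails in codimension at least 1 altogether. So the good triples form a dense open set.

At a good triple, $M_1$ and $M_3^t$ are single Kronecker blocks of the second kind. Hence for every $\lambda\in\mathbb C$ the right and left kernels of $M(\lambda)$ are the lines spanned by
$$w(\lambda)=\sum_{i=0}^aw_i\lambda^i,\qquad\eta(\lambda)=\sum_{j=0}^b\eta_j\lambda^j,$$
where the $w_i$ are a basis of $U$ and the $\eta_j$ are a basis of $(U')^\perp$.

Since $w(\lambda)$ vanishes nowhere, the pair $(V,W)$ determines it up to a constant. So $(V,W)$ determines $U$. It also determines $F$, because surjectivity of $M_1(\infty)$ means $F=U+V$. Thus the good triples, for all $r$ together, map injectively to $G/P_k$.

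It follows that each $\mathcal Z_k^r$ has codimension $m+1$. These varieties are also distinct, since they contain pairwise disjoint dense constructible subsets. By Proposition 4.2 they are the components.

At a good triple $\mathrm{adj}\,M(\lambda)$ has rank one for every $\lambda\in\mathbb C$. So $\Gamma(\lambda)=c\,w(\lambda)\otimes\eta(\lambda)$, where $c$ is a polynomial without zeros, that is, a nonzero constant. Suppose $\ell\circ dq=0$. By (3), the operator
$$\ell(\Gamma)=c\sum_{i,j}\ell(\lambda^{i+j})\,w_i\otimes\eta_j$$
commutes with $J$. Its image is an invariant subspace of $F$. Since $F$ contains no eigenvector, $\ell(\Gamma)=0$.

The tensors $w_i\otimes\eta_j$ are independent and $a+b=m$, so $\ell=0$. Thus $dq$ is onto, and $\mathcal Z_k$ is smooth at a generic point of each component. A generically reduced complete intersection is reduced.

Finally, $\delta(K_r(u))=1\le k-1$ for cyclic $u$, so $(K_k(u),K_{n-k}(u))$ lies in every $\mathcal Z_k^r$. By Proposition 2.2(a), for generic $u$ no Plücker coordinate of either subspace vanishes. The polytope of this point is then all of $\triangle$. ∎

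**Remark:** A generic point of $G/P_k$ also has polytope $\triangle$, and it does not lie in $\mathcal Z_k$. So for $k\ge2$ no condition on $Q(y)$ can characterize the $k$-chop base locus. In particular, $\mathcal Z_k$ is strictly larger than the set $\mathcal U_\Lambda(\omega)$ for the weight $\omega$ of $\mathcal L$.

### 4.4 The level varieties

**Proposition 4.5.** *For every $k$, every spectrum and every $p$, the level variety $\mathcal F_p$ is a complete intersection of codimension $m$. It is the closure of the level set $\{E_{0k}\ne0,\ I_{jk}=p_j\}$, and the complement of this level set in $\mathcal F_p$ is $\mathcal Z_k$. If $k\ge2$, then $\mathcal F_p$ is irreducible and normal.*

**Proof.** The base locus is the hyperplane section $E_{0k}=0$ of $\mathcal F_p$. So every closed irreducible $Y\subset\mathcal F_p$ of positive dimension meets $\mathcal Z_k$, and
$$\dim Y\le\dim(Y\cap\mathcal Z_k)+1.\tag{4}$$
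The components of $\mathcal F_p$ have codimension at most $m$. By (4) and Proposition 4.2 they have codimension exactly $m$, and so none lies in $\mathcal Z_k$. This proves the assertions made for all $k$.

Now let $k\ge2$. Let $\Sigma'$ be the set of $(V,W)$ such that $W$ contains an eigenvector and $V$ lies in an invariant hyperplane. Let $\Sigma_\zeta$ be the set where $\dim\ker M(\zeta)\ge2$. Put
$$\Sigma=\Sigma'\cup\bigcup_{p(\zeta)=0}\Sigma_\zeta ,$$
which is closed.

*Step 1: every singular point of $\mathcal F_p$ outside $\mathcal Z_k$ lies in $\Sigma$.* At such a point there is $\ell\ne0$ with $\ell(p)=0$ and $\ell\circ dq=0$. By (3), $N=\ell(\Gamma)$ commutes with $J$. Its image is an invariant subspace of $W$, and its kernel is an invariant subspace containing $V$. If $N\ne0$, the point therefore lies in $\Sigma'$.

Suppose $N=0$. Since $E_{0k}\ne0$, the lower left $k\times k$ block of $M$ is invertible. Constant row and column operations then bring $M$ to the form $(\phi-\lambda)\oplus\mathrm{Id}_k$, where $\phi$ is an $m\times m$ matrix with characteristic polynomial $p$. Hence $\ell(\mathrm{adj}(\phi-\lambda))=0$.

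The coefficient of $\lambda^{m-1-j}$ in $\mathrm{adj}(\phi-\lambda)$ is, up to sign, a monic polynomial of degree $j$ evaluated at $\phi$. Since $\ell\neq0$ and $\ell(p)=0$, the functional $\ell$ is nonzero on $\mathbb C[\lambda]_{<m}$. So $\phi$ satisfies a nonzero polynomial of degree less than $m$. It therefore has an eigenspace of dimension at least 2, and the point lies in some $\Sigma_\zeta$ with $p(\zeta)=0$.

*Step 2: $\Sigma\cap\mathcal Z_k$ has codimension at least 2 in $\mathcal Z_k$.* It suffices to prove this for the inverse image of $\Sigma$ in each $\widetilde{\mathcal Z}_k^r$. We may assume $\delta(F)=k-1$.

For $\Sigma'$, fix an eigenline $A'$ and an invariant hyperplane $A''$. If $A'\not\subset F$, the condition $A'\subset W$ has codimension at least $k$ in the fiber over $F$. If $F\not\subset A''$, the same holds for the condition $V\subset A''$. The remaining $F$ have codimension at least 2 by Proposition 4.1(c).

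On $\Sigma_\zeta$, either $M_1(\zeta)$ is not onto or $M_3(\zeta)$ is not injective. By $(*)$, the first condition has codimension at least 2 in the fiber over any $F$ without eigenvectors. The other $F$ have codimension at least 1, and over them the condition has codimension at least 1 in the fiber. The second condition is dual to the first.

*Step 3: conclusion.* By Step 2 and (4), $\Sigma\cap\mathcal F_p$ has codimension at least 2 in $\mathcal F_p$. At a smooth point of $\mathcal Z_k$ the map $dq$ is onto, so $\mathcal F_p$ is smooth there too. The singular locus of $\mathcal Z_k$ has codimension at least 2 in $\mathcal F_p$ by Proposition 4.4. With Step 1, this shows that $\mathcal F_p$ is smooth in codimension one. Being a complete intersection, it is normal by Serre's criterion.

Kodaira vanishing gives $H^j(G/P_k,\mathcal L^{-j})=0$ for $1\le j\le m$, since $m<\dim G/P_k$. The Koszul resolution then gives $H^0(\mathcal O_{\mathcal F_p})=\mathbb C$. Thus $\mathcal F_p$ is connected and normal, hence irreducible. ∎

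**Remarks:** 1. The hypothesis $k\ge2$ cannot be dropped. Already for $n=3$, the 1-chop level variety is reducible when the root of $p$ is an eigenvalue [S1, §5].

2. The schemes $\mathcal Z_k$ and $\mathcal F_p$ are stable under the connected group $\mathbb C[J]^\times$, and hence so are their components. The projection $G/B\to G/P_k$ is smooth with irreducible fibers. By Proposition 2.2(b), our statements on components, multiplicities and normality therefore hold also in the uncompactified isospectral set $\mathcal M_\Lambda$.

## 5. The Special Case $n=4$

The momentum polytope of $G/P_1$ is the cuboctahedron. Invariant lines and hyperplanes correspond to triangular facets, and invariant planes to square facets. Proposition 4.3 gives the following multiplicities. The sets in the first and last rows are those found in [S1].

| $(n_i)$ | $\dim F=1$ | $\dim F=2$ | $\dim F=3$ | components |
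|---|---|---|---|---|
| $(1,1,1,1)$ | 1, 1, 1, 1 | 1, 1, 1, 1, 1, 1 | 1, 1, 1, 1 | 14 |
| $(2,1,1)$ | 2, 1, 1 | 1, 2, 2, 1 | 1, 1, 2 | 10 |
| $(2,2)$ | 2, 2 | 1, 4, 1 | 2, 2 | 7 |
| $(3,1)$ | 3, 1 | 3, 3 | 1, 3 | 6 |
| $(4)$ | 4 | 6 | 4 | 3 |

Now take $\omega=L_1+L_2$. Then $G/P$ is the Grassmannian $G(2,4)$ and $\triangle$ is an octahedron. Let $\gamma_1,\gamma_2,\gamma_3$ be the fundamental coweights. A dominant coweight $\gamma$ is nonpositive on $L_2+L_4$, on $L_3+L_4$, and on one of $L_1+L_4$ and $L_2+L_3$. So $S_\gamma$ lies in one of the two projective planes $S_{\gamma_1}$, $S_{\gamma_3}$.

By Proposition 3.1, $\mathcal U_\Lambda(\omega)$ is the union of the planes belonging to the admissible conjugates of $\gamma_1$ and $\gamma_3$. There are $2s$ of them. Each consists of the subspaces that contain a given eigenline, or of those that lie in a given invariant hyperplane. For $s=4$ and $s=1$ these are the eight planes and the two planes that Shipman obtained from the $so(6,\mathbb C)$ chop [S1, §6].

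## 6. The Special Case $n=5$

This is the first case with a 2-chop. For $X=(x_{ij})$,
$$q(\lambda)=\det\begin{pmatrix}x_{31}&x_{32}&x_{33}-\lambda\\x_{41}&x_{42}&x_{43}\\x_{51}&x_{52}&x_{53}\end{pmatrix}.$$
The two components of $\mathcal Z_2$ are given by $\delta(V)\le1$ and by $\delta(W)\le1$. In the entries of $X$ these conditions read
$$\operatorname{rank}\begin{pmatrix}x_{31}&x_{32}\\x_{41}&x_{42}\\x_{51}&x_{52}\end{pmatrix}\le1
\qquad\text{and}\qquad
\operatorname{rank}\begin{pmatrix}x_{41}&x_{42}&x_{43}\\x_{51}&x_{52}&x_{53}\end{pmatrix}\le1 .$$

As the five eigenvalues coalesce, the thirty components of $\mathcal Z_1$ merge into four, with multiplicities $5,10,10,5$. The two components of $\mathcal Z_2$ remain irreducible, distinct and reduced throughout. Every level set of the Casimir $I_{12}$, in every isospectral set, is irreducible and normal.
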